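\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\GL}{\mathrm{GL}_2(\mathbb{C})}
\newcommand{\PGL}{\mathrm{PGL}_2(\mathbb{C})}
\newcommand{\KV}{\mathrm{K}\mathbf{Var}_{\mathbb{C}}}
\newcommand{\KL}{\tilde{\mathrm{K}}\mathbf{Var}_{\mathbb{C}}}
\newcommand{\Rep}{\mathfrak{X}}
\newcommand{\Char}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
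\DeclareMathOperator{\diag}{diag}

\title[Parabolic character varieties by convolution]{Virtual classes of parabolic $\mathrm{SL}_2(\mathbb{C})$-character varieties by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Gonz\'alez-Prieto's theorem on the virtual classes of $\SL$-representation and character varieties of surfaces with semi-simple and Jordan-type punctures. To each handle and each puncture we attach an element of a commutative ring, by looking at how its holonomy moves a single vector, and we multiply these elements. No genericity is assumed. For non-generic punctures, two terms of the original statement are incorrect, and we prove the corrected formulas.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be the closed orientable surface of genus $g\geq 0$ and let $G=\SL$. Denote by $\cJ\subseteq G$ the conjugacy class of non-trivial unipotent matrices and, for $t\neq\pm2$, by $\cD_t$ the class of matrices of trace $t$. Consider a parabolic structure $Q$ on $\Sigma_g$ with $r\geq0$ punctures of holonomy $\cJ$ and $s\geq1$ punctures of holonomies $\cD_{t_1},\ldots,\cD_{t_s}$. Its representation variety is
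\[
\Rep(\Sigma_g,Q)=\Big\{A_i,B_i\in G,\ N_j\in\cJ,\ C_k\in\cD_{t_k}\ \Big|\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^rN_j\prod_{k=1}^sC_k=\Id\Big\},
\]
and its character variety $\Char(\Sigma_g,Q)$ is the quotient by conjugation. For $r=0$ this is the affine GIT quotient. For $r>0$ the group $\PGL$ acts freely and, as in \cite[Section 6.4]{GP}, the quotient is the space of orbits. We are interested in the classes of these spaces in the Grothendieck ring $\KV$ of complex varieties. We write $q=[\CC]$, and $\KL$ for the ring obtained by inverting $q$, $q-1$ and $q+1$.

These classes refine the $E$-polynomials, which have been studied in two ways. The arithmetic method of Hausel, Letellier and Rodr\'iguez-Villegas \cite{HRV,HLRV} counts points over finite fields. It has been extended to non-generic $\mathrm{GL}_n$-character stacks by Scognamiglio \cite{Sco}, and to regular semi-simple and unipotent holonomies in groups with connected centre by Kamgarpour, Nam and Pusk\'as \cite{KNP}. The geometric method of Logares, Mart\'inez, Mu\~noz and Newstead \cite{LMN,LM,MM} stratifies the spaces of matrices.

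The virtual classes themselves were computed by Gonz\'alez-Prieto \cite{GP} with a Topological Quantum Field Theory (TQFT); see \cite{GHV,Vog} for later developments of that method. His proof describes the TQFT on a module with eight generators plus one for each trace, building on the calculations of \cite{GPa}. It then uses an induction to control non-generic traces, a computer algebra system to diagonalize the operators, and the theory of pseudo-quotients \cite{GPb}. The purpose of this paper is to give a proof that needs none of these tools.

Write $t_k=\lambda_k+\lambda_k^{-1}$, and set
\begin{gather*}
\alpha_\pm=\tfrac12\,\#\left\{(\epsilon_1,\ldots,\epsilon_s)\in\{\pm1\}^s \;\middle|\; \lambda_1^{\epsilon_1}\cdots\lambda_s^{\epsilon_s}=\pm1\right\},\\
\Gamma=(q+1)^{2g+r+s-2}+2^{2g+s-1}-2^s+\alpha_+(q-1).
\end{gather*}

\begin{thmA}
For any traces $t_1,\ldots,t_s\neq\pm2$, the following holds in $\KL$.
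\begin{itemize}
\item If $r>0$, then
\[
[\Rep(\Sigma_g,Q)]=q^{2g+s-1}(q-1)^{2g+r-1}(q+1)\,\Gamma .
\]
\item If $r=0$, then
\[
[\Rep(\Sigma_g,Q)]=q^{2g+s-1}(q-1)^{2g-1}(q+1)\,\Gamma+q(q-1)^{2g-1}(q+1)^{2g+s-1}.
\]
\end{itemize}
\end{thmA}

\begin{thmB}
For any traces $t_1,\ldots,t_s\neq\pm2$, the following holds in $\KL$.
\begin{itemize}
\item If $r>0$, then
\[
[\Char(\Sigma_g,Q)]=q^{2g+s-2}(q-1)^{2g+r-2}\,\Gamma .
\]
\item If $r=0$, then
\begin{align*}
[\Char(\Sigma_g,Q)]={}&q^{2g+s-2}(q-1)^{2g-2}\,\Gamma+(q^2-1)^{2g-2}(q+1)^s\\
&+\alpha_+(q-1)^{2g-1}\left(q-2q^{2g+s-2}\right).
\end{align*}
\end{itemize}
\end{thmB}

These are Theorems 5.6 and 6.1 of \cite{GP} (we always refer to the arXiv version), with two corrections. The formulas agree with those of \cite{GP} when $\alpha_+=\alpha_-=0$, and Theorem A agrees for all traces when $r=0$. However, for $r>0$ the formulas of \cite{GP} contain a spurious multiple of $\alpha_++\alpha_-$, and for $r=0$ the last summand of Theorem B is given incorrectly. In Section \ref{sec:comparison} we show, independently of our proof, that both changes are necessary. Punctures of trace $-2$, which are also allowed in \cite{GP}, are treated in Section \ref{sec:signs}.

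The idea is to follow a vector, instead of a conjugacy class, along the product that defines $\Rep(\Sigma_g,Q)$. The closest earlier work is Mellit's cell decomposition of generic character varieties \cite{Mel}, refined by Su \cite{Su} and extended to reductive groups by de Amorin \cite{dA}. From \cite[Section 1.4]{Mel} we take the step of making the last holonomy triangular, which Mellit describes as a horocycle transform. Those works go on to produce cells indexed by walks in the Weyl group. We replace that enumeration by a single multiplicative invariant $\Phi$. It is modelled on the classical action of class functions of $\mathrm{SL}_2(\mathbb{F}_q)$ on functions on $\mathbb{F}_q^2-\{0\}$, that is, on the Yokonuma--Hecke algebra, which was applied to character varieties in \cite{HMW}. The reduction of the quotient to a torus action is taken from \cite{LMN,LM}. No result of these papers is used in the proofs.

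In Section \ref{sec:invariant} we define $\Phi$ and show that it is multiplicative. In Section \ref{sec:computation} we compute it for a puncture and for a handle. Theorem A is proved in Section \ref{sec:rep}, and Theorem B in Section \ref{sec:char}.

\section{A multiplicative invariant}\label{sec:invariant}

\subsection{The convolution ring}
Let $\cH$ be the Grothendieck group of varieties over $\CC^*$, with $q$ and $q\pm1$ inverted. It is a commutative $\KL$-algebra under the convolution product
\[
[W\xrightarrow{\ \phi\ }\CC^*]\cdot[W'\xrightarrow{\ \phi'\ }\CC^*]=[W\times W'\to\CC^*],\qquad (w,w')\mapsto\phi(w)\phi'(w').
\]
For $F\in\cH$, we denote by $|F|\in\KL$ the class of its total space, and by $F_\lambda\in\KL$ the class of its fibre over $\lambda\in\CC^*$. Both are linear in $F$, and $|FF'|=|F|\,|F'|$. In $\cH$, as in $\KL$, the class of a Zariski locally trivial fibration is the class of the fibre times that of the base.

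We need three kinds of elements:
\[
\delta_\lambda=[\{\lambda\}\hookrightarrow\CC^*],\qquad U=[\CC^*\xrightarrow{x\mapsto x}\CC^*],\qquad S=[\CC^*\xrightarrow{x\mapsto x^2}\CC^*].
\]
Clearly $\delta_1=1$ and $\delta_\lambda\delta_\mu=\delta_{\lambda\mu}$. The change of variables $(w,x)\mapsto(w,\phi(w)x)$ gives
\begin{equation}\label{eq:U}
FU=|F|\,U\qquad\text{for all }F\in\cH.
\end{equation}
Thus the scalar multiples of $U$ form an ideal. We write $\equiv$ for congruence modulo this ideal. Moreover, $x^2y^2=(xy)^2$ gives $S^2=(q-1)S$, and $\lambda x^2=(\sqrt\lambda\,x)^2$ gives $\delta_\lambda S=S$. Hence $P=S/(q-1)$ satisfies
\begin{equation}\label{eq:P}
P^2=P,\qquad\delta_\lambda P=P,\qquad|P|=1,\qquad(q-1)P_\lambda=2 .
\end{equation}

\subsection{Blocks}

\begin{defn}
A \emph{block} is a variety $Y$ with an action of $\GL$ and a morphism $f\colon Y\to G$ such that $f(hy)=hf(y)h^{-1}$. The product of two blocks $(Y,f)$ and $(Y',f')$ is $Y\times Y'$, with the diagonal action and the map $(y,y')\mapsto f(y)f'(y')$.
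\end{defn}

Let $e_1,e_2$ be the standard basis of $\CC^2$. For non-zero vectors $v,u\in\CC^2$, put $Y(v,u)=\{y\in Y\mid f(y)v=u\}$. We define
\begin{gather*}
E(Y)=\left[\{(y,\mu)\in Y\times\CC^*\mid f(y)e_1=\mu e_1\}\xrightarrow{\ \mu\ }\CC^*\right],\qquad c(Y)=[Y(e_1,e_2)],\\
\Phi(Y)=E(Y)-c(Y)\,U\in\cH.
\end{gather*}

If $v$ and $u$ are linearly independent, the matrix with columns $v,u$ lies in $\GL$ and carries $Y(e_1,e_2)$ onto $Y(v,u)$. Therefore:
\begin{itemize}
\item[$(*)$] over the variety of independent pairs $(v,u)$, the varieties $Y(v,u)$ form a trivial fibration whose fibre has class $c(Y)$.
\end{itemize}
For instance, splitting $Y$ according to whether $f(y)e_1$ lies in $\CC e_1$, we get
\begin{equation}\label{eq:total}
[Y]=|E(Y)|+(q^2-q)\,c(Y)=|\Phi(Y)|+(q^2-1)\,c(Y).
\end{equation}

\begin{prop}\label{prop:mult}
For any two blocks, $\Phi(Y\times Y')=\Phi(Y)\,\Phi(Y')$.
\end{prop}

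\begin{proof}
Write $E,c$ and $E',c'$ for the invariants of $Y$ and $Y'$. A solution of $f(y)f'(y')e_1=u$ is the same as a non-zero vector $v=f'(y')e_1$ together with a point of $Y(v,u)\times Y'(e_1,v)$. We stratify by the position of $v$ and apply $(*)$.

First let $u=\mu e_1$, with $\mu$ varying in $\CC^*$. The stratum $v\in\CC e_1$ contributes $EE'$, by the definition of convolution. On its complement both pairs $(v,u)$ and $(e_1,v)$ are independent. So
\begin{equation}\label{eq:Eprod}
E(Y\times Y')=EE'+(q^2-q)\,cc'\,U.
\end{equation}

Now let $u=e_2$. The stratum $v\in\CC e_1$ contributes $c\,|E'|$. The stratum $v\in\CC e_2$ contributes $|E|\,c'$, because exchanging $e_1$ and $e_2$ identifies $Y(xe_2,e_2)$ with $Y(e_1,x^{-1}e_1)$. When $v$ lies on neither axis, both pairs are independent. So
\begin{equation}\label{eq:cprod}
c(Y\times Y')=c\,|E'|+|E|\,c'+(q-1)^2cc'.
\end{equation}
Therefore
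\[
\Phi(Y\times Y')=EE'-\big(c\,|E'|+|E|\,c'\big)U+(q-1)\,cc'\,U,
\]
and by \eqref{eq:U} this equals $(E-cU)(E'-c'U)$.
\end{proof}

The empty product of blocks is a point mapping to $\Id$, and it has $\Phi=1$.

\section{Computations of the invariant}\label{sec:computation}

We shall only need $\Phi$ modulo $U$, together with the class $|\Phi|$.

\subsection{The punctures}
A conjugacy class of $G$ is a block, with $f$ the inclusion.

\begin{lem}\label{lem:puncture}
Let $t=\lambda+\lambda^{-1}\neq\pm2$. Then
\begin{align*}
\Phi(\cD_t)&\equiv q(\delta_\lambda+\delta_{\lambda^{-1}}), & |\Phi(\cD_t)|&=q+1, & [\cD_t]&=q^2+q,\\
\Phi(\cJ)&\equiv q-1, & |\Phi(\cJ)|&=0, & [\cJ]&=q^2-1.
\end{align*}
\end{lem}

\begin{proof}
An upper triangular matrix in $\cD_t$ has first entry $\lambda^{\pm1}$ and an arbitrary upper right entry, so $E(\cD_t)=q(\delta_\lambda+\delta_{\lambda^{-1}})$. In $\cJ$ the first entry is $1$ and the upper right entry is non-zero, so $E(\cJ)=q-1$. For each $\tau\in\CC$, the only element of $G$ of trace $\tau$ sending $e_1$ to $e_2$ is $\left(\begin{smallmatrix}0&-1\\1&\tau\end{smallmatrix}\right)$, which is not scalar. Hence $c=1$ and $\Phi=E-U$ in both cases. The last column follows from \eqref{eq:total}.
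\end{proof}

\subsection{The handle}
Let $H$ be the block $G^2$, with the conjugation action and the map $f(A,B)=[A,B]=ABA^{-1}B^{-1}$.

\begin{lem}\label{lem:handle}
We have $\Phi(H)\equiv q^2(q-1)^2(1+3P)$ and $|\Phi(H)|=(q^2-1)^2$.
\end{lem}

\begin{proof}
Write $v\wedge w=\det(v,w)$. We use two facts of linear algebra. If $v\wedge w\neq0$, there is an element of $G$ sending $(v,w)$ to $(v',w')$ if and only if $v\wedge w=v'\wedge w'$; it is unique and depends regularly on the vectors. If $v,v'\neq0$, the elements of $G$ sending $v$ to $v'$ form an affine line. These lines form a Zariski locally trivial family, as one sees by locally completing $v$ and $v'$ to bases of determinant $1$.

Given $(A,B)$, put $a=B^{-1}e_1$, $v=A^{-1}a$ and $b=Bv$. The equation $[A,B]e_1=u$ then becomes
\[
A\colon(v,b)\mapsto(a,u),\qquad B\colon(v,a)\mapsto(b,e_1).
\]
We stratify its solutions according to which of $a,b,v$ are proportional. Set
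\[
M_u=\{(w,x)\in\CC^2\times\CC^*\mid w\wedge u=x^2\,(w\wedge e_1)\neq0\}.
\]
\begin{enumerate}
\item \emph{All three are proportional.} Then $A$ and $B$ preserve their common line, which contains $e_1=Ba$. So this stratum consists of all pairs of upper triangular matrices, and $u=e_1$.

\item \emph{$v=xa$, and $b$ is independent of them.} The condition on $B$ forces $b=xe_1$ and leaves an affine line of choices for $B$. The matrix $A$ exists exactly when $a\wedge u=v\wedge b=x^2(a\wedge e_1)$. We get an affine line over each $(a,x)\in M_u$.

\item \emph{$b=xv$, and $a$ is independent of them.} The condition on $A$ forces $u=xa$ and leaves an affine line of choices for $A$. The matrix $B$ exists exactly when $b\wedge e_1=v\wedge a=x^{-2}(b\wedge u)$. We get an affine line over each $(b,x)\in M_u$.
\end{enumerate}
In the remaining cases $v$ is independent of $a$ and of $b$. Then $A$ and $B$ are determined by the vectors, which are subject only to
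\begin{equation}\label{eq:wedge}
v\wedge b=a\wedge u\neq0,\qquad v\wedge a=b\wedge e_1\neq0 .
\end{equation}
\begin{enumerate}
\setcounter{enumi}{3}
\item \emph{$b=xa$.} Now \eqref{eq:wedge} says that $(a,x)\in M_u$ and that $v$ lies on the affine line $v\wedge a=x(a\wedge e_1)$.

\item \emph{$a\wedge b\neq0$.} Now \eqref{eq:wedge} determines $v$. This stratum is the variety of pairs $(a,b)$ for which $a\wedge u$, $a\wedge b$ and $b\wedge e_1$ are non-zero.
\end{enumerate}

These descriptions are regular in $u$, and the families of lines in the second, third and fourth strata are Zariski locally trivial. Let $u=\mu e_1$, with $\mu$ varying in $\CC^*$. The first stratum contributes $q^2(q-1)^2$ to $E(H)$. The conditions defining $M_u$ become $w\notin\CC e_1$ and $\mu=x^2$, so each of the next three strata contributes $q(q^2-q)S=q^2(q-1)^2P$. In the last stratum, $a$ and $b$ span distinct lines other than $\CC e_1$ and $\mu$ is free, so it contributes $q(q-1)^3U$. Thus
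\[
E(H)=q^2(q-1)^2(1+3P)+q(q-1)^3U,
\]
which proves the first claim. It also gives $|E(H)|=4q^2(q-1)^2+q(q-1)^4=q(q^2-1)^2$. Since $[H]=[G]^2=q^2(q^2-1)^2$, equation \eqref{eq:total} yields $c(H)=(q^2-1)^2$ and $|\Phi(H)|=(q^2-1)^2$.
\end{proof}

\section{Parabolic representation varieties}\label{sec:rep}

From now on, we write $\Rep=\Rep(\Sigma_g,Q)$ and $\lambda=\lambda_s$, and we consider the block
\[
Y=H^g\times\cJ^r\times\cD_{t_1}\times\cdots\times\cD_{t_{s-1}}.
\]
The defining equation of $\Rep$ reads $C_s=f(y)^{-1}$. As $\cD_{t_s}$ is closed under inversion, we may identify $\Rep=f^{-1}(\cD_{t_s})\subseteq Y$. Also, reversing all the signs shows that exactly half of the tuples in the definition of $\alpha_+$ have $\epsilon_s=-1$, so
\begin{equation}\label{eq:alpha}
\alpha_+=\#\left\{(\epsilon_1,\ldots,\epsilon_{s-1})\;\middle|\;\lambda_1^{\epsilon_1}\cdots\lambda_{s-1}^{\epsilon_{s-1}}=\lambda\right\}.
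\end{equation}

\begin{proof}[Proof of Theorem A]
Write $\Phi=\Phi(Y)$. Sending $y$ to the $\lambda$-eigenline of $f(y)$ defines an equivariant morphism $\Rep\to\PP^1$. It is trivialized by local sections of $\GL\to\PP^1$, and its fibre over $\CC e_1$ is $Y(e_1,\lambda e_1)$. Hence
\begin{equation}\label{eq:eigenline}
[\Rep]=(q+1)\,E(Y)_\lambda=(q+1)\big(\Phi_\lambda+c(Y)\big).
\end{equation}
Consider the linear form $L(F)=(q-1)F_\lambda-|F|$ on $\cH$, which vanishes on $U$. Multiplying \eqref{eq:eigenline} by $q-1$ and eliminating $c(Y)$ by means of \eqref{eq:total}, we obtain
\begin{equation}\label{eq:main}
(q-1)[\Rep]=[Y]+q\,|\Phi|+(q+1)\,L(\Phi).
\end{equation}

By Proposition \ref{prop:mult} and Lemmas \ref{lem:puncture} and \ref{lem:handle},
\[
[Y]=q^{2g+s-1}(q-1)^{2g+r}(q+1)^{2g+r+s-1},\qquad
|\Phi|=\begin{cases}(q^2-1)^{2g}(q+1)^{s-1}&\text{if }r=0,\\ 0&\text{if }r>0,\end{cases}
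\]
and
\[
\Phi\equiv q^{2g+s-1}(q-1)^{2g+r}\,(1+3P)^g\Delta,\qquad\text{where }\Delta=\prod_{k=1}^{s-1}\big(\delta_{\lambda_k}+\delta_{\lambda_k^{-1}}\big).
\]
By \eqref{eq:P}, we have $(1+3P)^g\Delta=\Delta+2^{s-1}(4^g-1)P$ and $L(P)=1$. By \eqref{eq:alpha}, we have $L(\Delta)=\alpha_+(q-1)-2^{s-1}$. Therefore
\[
L(\Phi)=q^{2g+s-1}(q-1)^{2g+r}\left(2^{2g+s-1}-2^s+\alpha_+(q-1)\right).
\]
Substituting these three values in \eqref{eq:main} gives the theorem.
\end{proof}

\begin{rmk}
The interaction between non-generic punctures, discovered in \cite{GP}, enters here only through the coefficient $\alpha_+$ of $\delta_\lambda$ in $\Delta$.
\end{rmk}

\begin{rmk}
Theorem A, with its right-hand side expanded as a polynomial, holds already in $\KV$. Indeed, the strata of Lemma \ref{lem:handle} with $u=e_2$ give $c(H)=3q(q-1)^2+(q^2-q+1)(q-1)^2$ without any division. So each factor of $Y$ has $c\in\ZZ[q]$, and has $E$ in the $\ZZ[q]$-span of $U$, $S$ and the $\delta_\mu$. Equations \eqref{eq:Eprod}, \eqref{eq:cprod} and \eqref{eq:eigenline} need no localization either, and they show that $[\Rep]\in\ZZ[q]\subseteq\KV$. Finally, $\ZZ[q]$ embeds in $\KL$, as one sees by taking $E$-polynomials.
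\end{rmk}

\section{Parabolic character varieties}\label{sec:char}

\subsection{The torus quotient}
Let $Z\subseteq Y$ be the fibre of $f$ over $\diag(\lambda,\lambda^{-1})$. The stabilizer of this matrix in $\PGL$ is $T=\{\diag(z,1)\}\cong\CC^*$. Since $f\colon\Rep\to\cD_{t_s}=\PGL/T$ is equivariant, we have $\Rep\cong\PGL\times^TZ$. Hence $\Char(\Sigma_g,Q)$ is the quotient of $Z$ by $T$.

A point of $Z$ is a tuple of matrices. Denote their upper right entries by $\beta_i$ and their lower left entries by $\gamma_i$. The element $z\in T$ multiplies each $\beta_i$ by $z$ and each $\gamma_i$ by $z^{-1}$, and it fixes the diagonal entries. If $\xi$ is any off-diagonal entry, the action gives an isomorphism $T\times\{\xi=1\}\cong\{\xi\neq0\}$. So let $Z'\subseteq Z$ be an invariant open set that contains no diagonal tuple. The slices $Z'\cap\{\xi=1\}$ glue to an orbit space $Z'/T$, over which $Z'$ is a Zariski locally trivial $T$-bundle. In particular $Z'/T$ is a geometric and categorical quotient, and
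\begin{equation}\label{eq:free}
[Z'/T]=\frac{[Z']}{q-1}.
\end{equation}
(We do not need $Z'/T$ to be separated, since every scheme of finite type has a virtual class.)

Finally, $\PGL\to\cD_{t_s}$ has Zariski local sections, obtained by choosing eigenvectors. So $\Rep\to\cD_{t_s}$ is Zariski locally trivial, and
\begin{equation}\label{eq:Z}
[Z]=\frac{[\Rep]}{q^2+q}.
\end{equation}

\begin{proof}[Proof of Theorem B]
If $r>0$, then $Z$ contains no diagonal tuple, because $\cJ$ contains no diagonal matrix. By \eqref{eq:free} and \eqref{eq:Z} we get $[\Char(\Sigma_g,Q)]=[\Rep]/(q^3-q)$, and Theorem A gives the result.

Suppose that $r=0$, so that $Z$ is affine. Let $Z^+$, $Z^-$ and $Z^0=Z^+\cap Z^-$ be the subvarieties of upper triangular, lower triangular and diagonal tuples, and put $Z'=Z-(Z^+\cup Z^-)$. The set $Z'$ is the locus where at least one of the invariant functions $\beta_i\gamma_j$ is non-zero. It is thus the preimage of an open subset of $Z/\!\!/T$, and this open subset is $Z'/T$. Its complement is the image of $Z^+\cup Z^-$. This is also the image of $Z^0$, because the orbit closure of a triangular tuple contains its diagonal part. Moreover, $Z^0\to Z/\!\!/T$ is a closed embedding, because the diagonal entries are invariant. Hence
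\[
[\Char(\Sigma_g,Q)]=[Z^0]+\frac{[Z]-[Z^+]-[Z^-]+[Z^0]}{q-1}.
\]

By \eqref{eq:alpha}, $Z^0$ consists of $\alpha_+$ copies of $(\CC^*)^{2g}$. If $\alpha_+=0$, then $Z^\pm$ are empty as well. Otherwise $s\geq2$. In that case, to lift a point of $Z^0$ to $Z^\pm$ we choose freely the off-diagonal entries of all the matrices except $C_{s-1}$, and the equation $f(y)=\diag(\lambda,\lambda^{-1})$ determines $C_{s-1}$. In both cases $[Z^\pm]=q^{2g+s-2}[Z^0]$. Therefore
\[
[\Char(\Sigma_g,Q)]=\frac{[\Rep]}{q^3-q}+\alpha_+(q-1)^{2g-1}\left(q-2q^{2g+s-2}\right),
\]
and Theorem A finishes the proof.
\end{proof}

\subsection{Holonomies of trace $-2$}\label{sec:signs}
Suppose that, besides the $s\geq1$ semi-simple punctures, $Q$ has $r_+$ punctures of holonomy $\cJ$, $r_-$ of holonomy $-\cJ$ and $m$ of holonomy $\{-\Id\}$. Put $r=r_++r_-$ and $\sigma=(-1)^{r_-+m}$. Change the sign of each holonomy of trace $-2$, and replace $C_1$ by $\sigma C_1$. This is an equivariant isomorphism onto the representation variety with $r$ punctures of holonomy $\cJ$ and traces $\sigma t_1,t_2,\ldots,t_s$. Hence Theorems A and B hold for $Q$, with $\alpha_+$ replaced by $\alpha_\sigma$. This covers all the parabolic structures of \cite[Theorem 6.1]{GP}.

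\subsection{Comparison with earlier formulas}\label{sec:comparison}
For $g=1$, Theorem B gives
\[
\begin{array}{ll}
q^4+q^3+q^2-3q&\text{if } r=s=1,\\[2pt]
q^4+2q^3+6q^2+2q+1&\text{if } r=0,\ s=2,\ t_1\neq t_2,\\[2pt]
q^4+q^3+8q^2+q+1&\text{if } r=0,\ s=2,\ t_1=t_2.
\end{array}
\]
These are the $E$-polynomials found by Logares and Mu\~noz \cite[Theorem 1.1]{LM}.

For $r=0$, the coefficient of $\alpha_++\alpha_-$ in the interaction term of \cite[Theorem 5.6]{GP} cancels identically, and what remains is Theorem A. The two differences with \cite{GP} are the following.

\begin{itemize}
\item For $r>0$, the formula of \cite[Theorem 5.6]{GP} exceeds that of Theorem A by
\[
(\alpha_++\alpha_-)\,q^{2g+s-1}(q-1)^{2g+r-1}(q+1)\left(2^{2g-1}-1+\tfrac12(q+1)^{2g+r-1}\right).
\]
The same excess, divided by $q^3-q$, appears in \cite[Theorem 6.1]{GP}. Take $g=r=1$, $s=2$ and $t_1=t_2\neq0$, so that $\alpha_++\alpha_-=1$. Then both formulas of \cite{GP} are polynomials with a non-integral leading coefficient. They cannot be the class of a variety, since $E$-polynomials have integer coefficients.

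\item For $r=0$, \cite[Theorem 6.1]{GP} has $2\alpha_+(q-1)^{2g-1}(2q-2q^{2g+s-2}-1)$ in place of the last summand of Theorem B. For $g=1$, $s=2$ and $t_1=t_2$ this gives $q^4-q^3+13q^2-4q+3$, which contradicts the result of \cite{LM} above. The slip lies only in the final substitution: the classes of the strata computed in \cite[Section 6.3]{GP} lead to our formula.
\end{itemize}

\end{document}
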